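\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\ddb}{\partial\overline\partial}

\title[A minimal lamination with many closed currents]{A minimal lamination with many closed currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Forn\ae ss, Sibony and Wold: there is a minimal lamination by Riemann surfaces which carries uncountably many mutually singular extremal closed currents, and whose positive harmonic currents are all closed. It is a compact CR manifold in a holomorphic $(\mathbb C^*\times\mathbb P^1)$-bundle over any prescribed compact Riemann surface of positive genus.
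\end{abstract}

\section{Introduction}

Background on laminations by Riemann surfaces and their currents can be found in Ghys \cite{Gh} and Forn\ae ss--Sibony \cite{FS}. Minimality of a lamination does not force uniqueness of its directed currents. By suspending Furstenberg's diffeomorphism of the $2$-torus \cite{Fu}, Forn\ae ss, Sibony and Wold \cite[Theorem 6]{FSW} obtained a minimal lamination, sitting in a holomorphic foliation, with uncountably many mutually singular extremal closed currents and on which every positive $\ddb$-closed current is closed. See also Deroin \cite{De} for an earlier suspension of this diffeomorphism, and Dinh--Sibony \cite[Section 7]{DS} for a related problem.

Two points require work: the density of the orbits, and the closedness of the currents. In \cite{FSW} the first rests on detailed estimates for the iterates, and the second on the continuity of an energy functional and a fixed point theorem. Shorter routes go through general results. Density follows from Furstenberg's cohomological criterion for minimality, once Fourier analysis has excluded a continuous solution of the cohomological equation; see Katok--Hasselblatt \cite{KH} and Saprykina \cite[Section 4]{Sa}. Closedness follows from the theory of leafwise Brownian motion of Garnett \cite{Ga} and Kaimanovich \cite{Ka}, because the leaves have linear growth.

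Here we prove the full theorem, for essentially the same example, without any of these tools. Beyond basic analysis we use three classical facts: an irrational rotation is minimal and preserves only the multiples of Lebesgue measure; a harmonic distribution is a harmonic function (Weyl's lemma); and on a compact Riemann surface $S$ every homomorphism $\pi_1(S)\to\mathbb R$ is the period map of a real harmonic $1$-form.

In section 2 we fix the definitions and describe suspensions over an infinite cyclic cover.

In section 3 we study Furstenberg's map. The main simplification is to use, next to his $L^2$ series $-\sum k^{-1}\cos 2\pi q_kx$, the series $\sum k^{-1}(1-\cos 2\pi q_kx)$. The latter diverges almost everywhere, but it computes the orbit of the origin, and it is lower semicontinuous because its terms are nonnegative. So the orbit has to climb, and since it climbs in small steps it passes near every height. Both devices are known for cylinder flows: see Fr\k{a}czek--Lema\'nczyk \cite{FL} for cocycles built from nonnegative series, and Lema\'nczyk--Mentzen \cite{LM} for small steps along return times. The proof in \cite{FSW} also moves in small steps; semicontinuity removes the need to estimate them from below or to control their sign.

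In section 4 we push a current forward to the cyclic cover and apply the minimum principle. This identifies the positive $\ddb$-closed currents with the invariant measures of the map, and the theorem follows.

\section{Laminations obtained by suspension}

\subsection{Preliminaries}

Let $X$ be a compact manifold with a smooth foliation $\mathcal F$ by Riemann surfaces, and let $\omega$ be an area form along the leaves. Forms, and the operators $d,\partial,\overline\partial$, are taken along the leaves. We call $\mathcal F$ \emph{minimal} if each leaf is dense.

\begin{defn}
A \emph{positive directed current} is a functional on $(1,1)$-forms given by $T(\psi\omega)=\int\psi\,dm$, where $m$ is a finite positive measure on $X$. Its \emph{mass} is $m(X)$. It is \emph{closed} if $T(d\eta)=0$ for all $1$-forms $\eta$, and \emph{$\ddb$-closed} if $T(i\ddb\psi)=0$ for all functions $\psi$. Two such currents are \emph{mutually singular} if their measures are. A positive closed current is \emph{extremal} if it spans an extremal ray of the cone of positive closed directed currents.
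\end{defn}

\begin{remark}
One may use test forms that are smooth on $X$, or the larger class of \cite{FSW}, with only transverse continuity. When $X$ lies in a complex manifold one may also use restrictions of ambient forms. The choice will not matter: in Proposition \ref{currents} the hypothesis is used only for smooth functions on $X$, and the conclusion holds for the largest class.
\end{remark}

\subsection{Cyclic suspensions}\label{suspension}

Let $S$ be a compact Riemann surface of positive genus, with an area form $\omega$ of total area one. We also write $\omega$ for its pullbacks. Choose a surjective homomorphism $\pi_1(S)\to\mathbb Z$. Its kernel defines a connected cover $\hat S\to S$, whose deck group is generated by an automorphism $\sigma$.

Write $\T=\mathbb R/\mathbb Z$. The \emph{suspension} of a diffeomorphism $f$ of $\T^2$ is
$$
X=(\hat S\times\T^2)/\langle\sigma\times f\rangle .
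$$
It is a $\T^2$-bundle over $S$, hence compact, and the images of the surfaces $\hat S\times\{p\}$ are the leaves of a foliation $\mathcal F$. The preimage of such a leaf is $\hat S\times\{f^n(p):n\in\mathbb Z\}$. So $\mathcal F$ is minimal if all orbits of $f$ are dense.

\section{The Furstenberg map}

\subsection{Construction}

Define powers of two by $q_1=2$ and $q_{k+1}=2^{kq_k+1}q_k$, and put
$$
\alpha=\sum_{k\geq1}\frac1{q_k},\qquad \theta_k=\sum_{l>k}\frac{q_k}{q_l}.
$$
Then
\begin{equation}\label{theta}
q_k\alpha\equiv\theta_k \pmod 1,\qquad 0<\theta_k<\frac{2q_k}{q_{k+1}}=2^{-kq_k}.
\end{equation}
In particular $\alpha$ is irrational. Let
$$
u_k(x)=\frac{1-\cos 2\pi q_kx}{k},\qquad
h(x)=\sum_{k\geq1}\bigl(u_k(x+\alpha)-u_k(x)\bigr).
$$
We need only one estimate. If $\tau,\delta$ are real and $q_k\tau\equiv\delta\pmod 1$, then for $x\in\mathbb C$
\begin{equation}\label{basic}
|u_k(x+\tau)-u_k(x)|=\frac1k\left|\int_0^{2\pi\delta}\sin(2\pi q_kx+s)\,ds\right|
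\leq 2\pi|\delta|\,e^{2\pi q_k|\operatorname{Im}x|}.
\end{equation}
By \eqref{theta} and \eqref{basic}, the $k$-th term of $h$ is bounded by $2\pi(2^{-k}e^{2\pi|\operatorname{Im}x|})^{q_k}$. The series therefore converges uniformly on horizontal strips, and $h$ is entire, $1$-periodic and real on $\mathbb R$. From now on $f$ is the diffeomorphism of $\T^2$ given by
$$
f(x,y)=(x+\alpha,\,y+h(x)).
$$

\subsection{Density of the orbits}

\begin{prop}\label{minimal}
Every orbit of $f$ is dense in $\T^2$.
\end{prop}

\begin{proof}
Let $G=\sum_k u_k:\T\to[0,\infty]$. As a sum of nonnegative continuous functions, $G$ is lower semicontinuous. Since $u_k(0)=0$, telescoping gives $G(n\alpha)=\sum_{i=0}^{n-1}h(i\alpha)<\infty$ for $n\geq0$. Thus $f^n(0,0)=(n\alpha,G(n\alpha))$, and taking $n=jq_k$ we get
\begin{equation}\label{orbit}
f^{jq_k}(0,0)=(j\theta_k,\,G(j\theta_k)),\qquad j\geq0.
\end{equation}

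These points move in small steps. Indeed $q_l\theta_k\equiv q_kq_l\alpha\equiv q_k\theta_l\pmod1$. So, with $r=\max(k,l)$, the number $q_l\theta_k$ is congruent to some $\delta$ with $0<\delta\leq q_r\theta_r\leq q_r2^{-rq_r}\leq2^{-r}$. By \eqref{basic},
\begin{equation}\label{steps}
|G((j+1)\theta_k)-G(j\theta_k)|\leq2\pi\sum_{l\geq1}2^{-\max(k,l)}=2\pi(k+1)2^{-k}.
\end{equation}

Let $y\in(0,1)$ and $\epsilon>0$. Take $x_0=2^{-N}/3<\epsilon$ with $N\in\mathbb N$. As $q_l$ is a power of two, $u_l(x_0)=3/(2l)$ for all large $l$, so $G(x_0)=\infty$. By semicontinuity, $G>1$ on an open interval $I\subset(0,\epsilon)$. Choose $k$ so large that $\theta_k<|I|$ and $2\pi(k+1)2^{-k}<\epsilon$. Then $J\theta_k\in I$ for some integer $J\geq1$. The sequence
$$
G(0),\ G(\theta_k),\ \dots,\ G(J\theta_k)
$$
starts at $0$, ends above $1$, and by \eqref{steps} has steps smaller than $\epsilon$. So one of its terms is within $\epsilon$ of $y$, and the corresponding point \eqref{orbit} is within $\epsilon$ of $(0,y)$ in each coordinate. Hence the orbit closure of $(0,0)$ contains $\{0\}\times\T$.

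Now let $K$ be any orbit closure. It projects onto the first factor, so it contains a point $(0,b)$. Since $f$ commutes with vertical translations, $K$ contains $\{0\}\times\T$. It then contains all the circles $\{n\alpha\}\times\T$, and so $K=\T^2$.
\end{proof}

\subsection{Invariant measures}

The argument here is Furstenberg's. The orthogonal series $\sum_k(u_k-1/k)$ converges in $L^2(\T)$; let $H$ be a real Borel function representing its sum. Passing to the limit in the partial sums, we get
$$
H(x+\alpha)-H(x)=h(x)
$$
outside a Borel set $E$ of Lebesgue measure zero. Let $\Phi$ be the Borel automorphism $\Phi(x,y)=(x,y+H(x))$ of $\T^2$.

\begin{prop}\label{measures}
The map $\rho\mapsto\Phi_*(dx\otimes\rho)$ is a bijection from the finite positive measures on $\T$ onto the finite positive $f$-invariant measures on $\T^2$.
\end{prop}

\begin{proof}
Let $R(x,y)=(x+\alpha,y)$. Then $f\circ\Phi=\Phi\circ R$ outside $E\times\T$. A finite measure invariant under $f$ or $R$ projects to a multiple of $dx$, so it gives no mass to the $\Phi$-invariant set $E\times\T$. Hence $\Phi_*$ maps the $R$-invariant measures bijectively onto the $f$-invariant ones.

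Each product $dx\otimes\rho$ is $R$-invariant. Conversely, if $\nu$ is $R$-invariant, then for every Borel set $B$ the measure $A\mapsto\nu(A\times B)$ is invariant under the rotation, so it equals $\nu(\T\times B)\,dx$. Thus $\nu=dx\otimes\rho$ with $\rho(B)=\nu(\T\times B)$.
\end{proof}

\section{$\ddb$-closed directed currents}

We return to the setting of section \ref{suspension}. The next lemma is classical; see Lyons--Sullivan \cite{LS} for much more general covers.

\begin{lemma}\label{liouville}
A nonnegative harmonic function $u$ on $\hat S$ is constant.
\end{lemma}

\begin{proof}
Take the harmonic $1$-form on $S$ whose periods are given by the chosen homomorphism. It has a harmonic primitive $t$ on $\hat S$, and $t\circ\sigma=t\pm1$. Since $\hat S$ is connected and $S$ is compact, $t:\hat S\to\mathbb R$ is onto and proper. So $Z=\{t=0\}$ is compact and nonempty.

For $\epsilon>0$ the function $u+\epsilon|t|$ tends to $+\infty$ at infinity and is harmonic outside $Z$. By the minimum principle it attains its minimum on $Z$, that is, $u+\epsilon|t|\geq\min_Zu$. Letting $\epsilon\to0$, we see that $u$ attains its minimum on $\hat S$. Hence $u$ is constant.
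\end{proof}

For a finite positive measure $\mu$ on $\T^2$, consider the current
\begin{equation}\label{product}
\int_{\T^2}[\hat S\times\{p\}]\,d\mu(p)
\end{equation}
on $\hat S\times\T^2$. Its measure is $\omega\otimes\mu$, and it is closed by Stokes' theorem. It is invariant under $\sigma\times f$ if and only if $\mu$ is $f$-invariant. In that case it descends to a positive closed directed current $T_\mu$ on $X$, of mass $\mu(\T^2)$. The map $\mu\mapsto T_\mu$ is linear and injective. Mutually singular measures give mutually singular currents, since this can be checked locally.

\begin{prop}\label{currents}
Every positive directed $\ddb$-closed current $T$ on $X$ equals $T_\mu$ for some $f$-invariant measure $\mu$. In particular $T$ is closed.
\end{prop}

\begin{proof}
Lift $T$ to a positive $\ddb$-closed current $\hat T$ on $\hat S\times\T^2$, invariant under $\sigma\times f$. Let $\varphi\geq0$ be a smooth function on $\T^2$. As $\eta$ runs over the compactly supported $(1,1)$-forms on $\hat S$, the functional $\eta\mapsto\hat T(\varphi\eta)$ is a positive distribution on $\hat S$. Since $\varphi$ is constant along leaves,
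$$
\hat T(\varphi\,i\ddb\psi)=\hat T(i\ddb(\varphi\psi))=0
\qquad\text{for all }\psi\in\mathcal C_c^\infty(\hat S).
$$
By Weyl's lemma this distribution is a nonnegative harmonic function, and by Lemma \ref{liouville} it is a constant $\mu(\varphi)\geq0$:
$$
\hat T(\varphi\eta)=\mu(\varphi)\int_{\hat S}\eta .
$$
Thus $\mu$ extends to a positive linear functional, that is, a finite measure on $\T^2$. The products $\varphi\eta$ determine the measure of $\hat T$, so $\hat T$ is the current \eqref{product}. Its invariance implies that of $\mu$, and $T=T_\mu$.
\end{proof}

\begin{thm}[Forn\ae ss--Sibony--Wold]
Let $S$ be any compact Riemann surface of positive genus. There are a holomorphic bundle $Y\to S$ with fiber $\mathbb C^*\times\mathbb P^1$, a nonsingular holomorphic foliation of $Y$ by Riemann surfaces, and a compact real analytic CR submanifold $X\subset Y$ which is a union of leaves, such that the induced lamination $\mathcal F$ of $X$ has the following properties.
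\begin{itemize}
\item[(a)] $\mathcal F$ is minimal.
\item[(b)] Every positive directed $\ddb$-closed current is closed.
\item[(c)] The extremal positive closed directed currents of mass one form an uncountable family $\{T_c\}_{c\in\T}$, and they are mutually singular.
\end{itemize}
\end{thm}

\begin{proof}
Let $(X,\mathcal F)$ be the suspension of the map $f$ of section 3. Then (a) follows from Proposition \ref{minimal}, and (b) is Proposition \ref{currents}.

By Propositions \ref{measures} and \ref{currents}, the map $\rho\mapsto T_{\Phi_*(dx\otimes\rho)}$ is a linear, mass preserving bijection from the cone of finite positive measures on $\T$ onto the cone of positive closed directed currents. So the extremal currents of mass one are the images $T_c$ of the Dirac masses $\delta_c$. The measures $\Phi_*(dx\otimes\delta_c)$ are carried by the pairwise disjoint graphs $\{y=H(x)+c\}$. This proves (c).

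To construct $Y$, identify $\T^2$ with $\{|z|=|w|=1\}\subset\mathbb C^*\times\mathbb P^1$ by $z=e^{2\pi ix}$, $w=e^{2\pi iy}$. Since $h$ is entire and $1$-periodic, the formula $g(e^{2\pi ix})=e^{2\pi ih(x)}$, $x\in\mathbb C$, defines a holomorphic function $g:\mathbb C^*\to\mathbb C^*$. Hence $f$ extends to the automorphism
$$
F(z,w)=(e^{2\pi i\alpha}z,\,g(z)w)
$$
of $\mathbb C^*\times\mathbb P^1$. The quotient
$$
Y=(\hat S\times\mathbb C^*\times\mathbb P^1)/\langle\sigma\times F\rangle
$$
is a holomorphic bundle over $S$, and the curves $\hat S\times\{(z,w)\}$ descend to a holomorphic foliation extending $\mathcal F$. Finally $X$ is a compact real analytic submanifold of $Y$. As $\T^2$ is totally real, the maximal complex subspace of each tangent space of $X$ is the tangent line to the leaf. So $X$ is a Levi-flat CR manifold.
\end{proof}

\begin{remark}
The integers $q_k$ and the angle $\alpha$ are those of \cite{FSW}, and the function used there in place of $h$ is $-2h$. The proofs above work for any nonzero real multiple of $h$, with only the constants changed, so they also apply to the original example.
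\end{remark}

\end{document}
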